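\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of enhanced dissipation on the sphere]{A short proof of the enhanced dissipation for the two-jet Kolmogorov type flow on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Maekawa and Miura proved that the Navier--Stokes equations on the unit sphere, linearized around the two-jet Kolmogorov type flow, exhibit enhanced dissipation on the time scale $\nu^{-1/2}$, where $\nu$ is the viscosity. We give a short and elementary proof of their theorem. In the basis of spherical harmonics, the symmetrized advection term is the skew-adjoint part of a weighted shift with increasing weights. This makes a hypocoercivity functional of the type used by Wei and Zhang explicitly computable, and no resolvent estimate is needed. The argument also improves the dependence of the decay rate on the longitudinal wavenumber $m$ from $|m|^{2/3}$ to $|m|$, and gives a smaller bound for the component of degree two.
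\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}
A viscous incompressible flow on the unit sphere $S^2\subset\mathbb{R}^3$ is described by the vorticity form of the Navier--Stokes equations,
\begin{align} \label{E:Vort}
  \partial_t\omega+\mathbf{u}\cdot\nabla\omega-\nu(\Delta+2)\omega = g, \quad \mathbf{u} = \mathbf{n}\times\nabla\Delta^{-1}\omega \quad\text{on}\quad S^2\times(0,\infty).
\end{align}
Here $\nu>0$ is the viscosity, $g$ is the curl of the external force, $\mathbf{n}$ is the outward unit normal, and the Laplace--Beltrami operator $\Delta$ is inverted on the space $L_0^2(S^2)$ of square integrable functions of mean zero. Let $\theta$ be the colatitude and $\varphi$ the longitude. For $a\in\mathbb{R}$, the zonal harmonic $\omega_\ast=a(3\cos^2\theta-1)$ is a steady solution of \eqref{E:Vort} with $g=4\nu\omega_\ast$, known as the two-jet Kolmogorov type flow. Linearization at $\omega_\ast$ leads to (see \cite{Miu})
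\begin{align} \label{E:Lin}
  \partial_t\omega = \mathcal{L}^{\nu,a}\omega = \nu(\Delta+2)\omega-a\cos\theta\,\partial_\varphi(I+6\Delta^{-1})\omega.
\end{align}
As a first order perturbation of $\nu\Delta$, the operator $\mathcal{L}^{\nu,a}$ with domain $L_0^2(S^2)\cap H^2(S^2)$ generates an analytic semigroup in $L_0^2(S^2)$.

For the Kolmogorov flow on a flat torus, Beck and Wayne \cite{BecWay} obtained decay on the time scale $\nu^{-1/2}$ for a model without the nonlocal term, by means of Villani's hypocoercivity method \cite{Vil}. The same time scale was established for the full linearized equation by Ibrahim, Maekawa, and Masmoudi \cite{IbMaMa} through resolvent estimates, by Wei, Zhang, and Zhao \cite{WeZhZh} through wave operators, and by Wei and Zhang \cite{WeiZha} through hypocoercivity. On the sphere, Miura \cite{Miu} showed that the advection term in \eqref{E:Lin} has no nonzero eigenvalue, and deduced enhanced dissipation without a rate. The rate was found by Maekawa and Miura \cite{MaeMiu}, and we know of no other proof of their theorem. For the local operator $\nu\Delta-i\cos\theta$ on $S^2$, a hypocoercive proof of enhanced dissipation was given by Coti Zelati, Dietert, and G\'{e}rard-Varet \cite{CoDiGe}.

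Our aim is a short and self-contained proof of the theorem of Maekawa and Miura. We keep their notation. With $Y_n^m$ denoting the normalized spherical harmonics, let
\begin{align*}
  \mathcal{X} = \overline{\mathrm{span}}\{Y_n^m \mid n\geq2, \, 1\leq|m|\leq n\} \subset L_0^2(S^2).
\end{align*}
Let $\mathcal{P}_m$ be the orthogonal projection onto the functions of the form $U(\theta)e^{im\varphi}$, and let $\mathbb{Q}$ be the orthogonal projection in $\mathcal{X}$ which removes the components along $Y_2^{\pm1}$ and $Y_2^{\pm2}$.

\begin{theorem} \label{T:Main}
  There are absolute constants $\kappa,C>0$ with the following property. For all $\nu>0$, $a\in\mathbb{R}$, $m\in\mathbb{Z}\setminus\{0\}$, $\omega_0\in\mathcal{X}$, and $t\geq0$,
  \begin{align} \label{E:Main_Q}
    \|\mathbb{Q}\mathcal{P}_me^{t\mathcal{L}^{\nu,a}}\omega_0\|_{L^2(S^2)} \leq 3e^{-4\nu t-\kappa|a|^{1/2}\nu^{1/2}|m|t}\|\mathbb{Q}\mathcal{P}_m\omega_0\|_{L^2(S^2)}.
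  \end{align}
  If in addition $|m|=1,2$ and $|a/\nu|\geq1$, then
  \begin{multline} \label{E:Main_P}
    \|(I-\mathbb{Q})\mathcal{P}_me^{t\mathcal{L}^{\nu,a}}\omega_0\|_{L^2(S^2)} \leq e^{-4\nu t}\|(I-\mathbb{Q})\mathcal{P}_m\omega_0\|_{L^2(S^2)} \\
    +C\left|\frac{a}{\nu}\right|^{1/4}e^{-4\nu t}\|\mathbb{Q}\mathcal{P}_m\omega_0\|_{L^2(S^2)}.
  \end{multline}
\end{theorem}

This contains both assertions of \cite[Theorem 1.1]{MaeMiu}. Indeed, the decay rate stated there is a constant times $|a|^{1/2}\nu^{1/2}|m|^{2/3}$, and $|m|^{2/3}\leq|m|$. The last term of \eqref{E:Main_P} appears there with the factor $|am/\nu|^{1/3}\log(C_4|am/\nu|^{2/3})e^{-2\nu t}$, which dominates $|a/\nu|^{1/4}e^{-4\nu t}$ when $C_4=e$ and $|a/\nu|\geq1$.

The proof in \cite{MaeMiu} rests on coercive estimates for the advection term which are uniform in a real spectral parameter. They require a contradiction argument, a blow-up analysis at the poles, and the eigenvalue theorem of \cite{Miu}. The resulting resolvent bound is converted into the two decay estimates by Wei's Gearhart--Pr\"{u}ss type theorem \cite{Wei} and by a contour integral. None of these steps occurs below. We expand the solution in spherical harmonics and find that, after a diagonal change of variables, the coefficients of degree $n\geq3$ solve
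\begin{align} \label{E:Chain}
  v_n' = -(n+\tfrac12)^2v_n+\gamma(b_nv_{n-1}-b_{n+1}v_{n+1}), \quad \gamma = \frac{am}{\nu}.
\end{align}
The nonlocal operator $I+6\Delta^{-1}$ only multiplies the weights $b_n$ by an explicit factor, and this factor increases with $n$. All that we need to know about the weights is one two-sided inequality (Lemma \ref{L:Weights}). Given that inequality, we obtain \eqref{E:Main_Q} by differentiating a single quadratic functional, and \eqref{E:Main_P} from one more commutator identity.

Several ingredients come from earlier work. The recurrence relation for $Y_n^m$ and the inner product weighted by $I+6\Delta^{-1}$ are already used in \cite{Miu,MaeMiu}. Our functional is modeled on that of Wei and Zhang \cite{WeiZha}. From them we take the weights $t$, $t^2$, $t^3$, which go back to H\'{e}rau \cite{Her} in kinetic theory, and the use of an inviscid conserved quantity as the last term. Positive commutators for Jacobi matrices are classical (see Putnam \cite{Put} and Dombrowski \cite{Dom}), and the estimate behind \eqref{E:Main_P} is a viscous version of Kato's smoothing argument \cite{Kat}. What we add is the reduction to \eqref{E:Chain}, the inequality for its weights, and the observation that all the commutators close exactly in this representation.

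Section \ref{S:Pre} collects notation and the commutator identities. In Section \ref{S:Kol} we derive \eqref{E:Chain}, estimate its weights, and deduce Theorem \ref{T:Main} from a result on general weighted shifts. That result is proved in Section \ref{S:Abst}, which depends only on Section \ref{S:Pre}.

\section{Preliminaries} \label{S:Pre}
We use the following standard facts (see \cite[Chapter 5]{VaMoKh}). The functions $Y_n^m$ with $n\geq0$ and $|m|\leq n$ form an orthonormal basis of $L^2(S^2)$, and they satisfy $\Delta Y_n^m=-n(n+1)Y_n^m$, $\partial_\varphi Y_n^m=imY_n^m$, and
\begin{align} \label{E:Rec}
  \cos\theta\,Y_n^m = a_nY_{n-1}^m+a_{n+1}Y_{n+1}^m, \quad a_n = \sqrt{\frac{n^2-m^2}{4n^2-1}}.
\end{align}
We suppress the dependence of $a_n$ on $m$. Terms carrying the factor $a_{|m|}=0$ are omitted.

Next let $N\geq1$ be an integer and $(b_n)_{n\geq N}$ a sequence with
\begin{align} \label{E:b_Basic}
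  b_N = 0, \quad 0\leq b_n\leq\frac12.
\end{align}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of the space $\ell^2$ of complex sequences $v=(v_n)_{n\geq N}$. Let $M$, $D$, and $R$ be the diagonal operators with the respective entries
\begin{align} \label{E:Diag}
  \mu_n = n+\frac12, \quad d_n = 2(b_{n+1}^2-b_n^2), \quad r_n = 1-2(b_n^2+b_{n+1}^2).
\end{align}
Let $V$ be the weighted shift $(Vv)_n=b_nv_{n-1}$, where $(Vv)_N=0$, and set
\begin{align*}
  J = V+V^\ast, \quad K = V-V^\ast.
\end{align*}
Then $J$ is self-adjoint, $K$ is skew-adjoint, and $\|J\|,\|K\|\leq1$. For $k\geq0$ let $h^k$ be the domain of $M^k$ with the norm $\|M^kv\|$, and let $h^\infty=\bigcap_kh^k$. The operators $V$ and $V^\ast$ are bounded on each $h^k$, so all the operators above preserve $h^\infty$. We write $[X,Y]=XY-YX$.

\begin{lemma} \label{L:Comm}
  On $h^\infty$ we have
  \begin{align} \label{E:Comm}
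    [M,K] = J, \quad [M,J] = K, \quad [J,K] = D, \quad I+K^2 = J^2+R.
  \end{align}
\end{lemma}

\begin{proof}
  Since $\mu_n-\mu_{n-1}=1$, we have $[M,V]=V$ and $[M,V^\ast]=-V^\ast$. This gives the first two identities. The operators $V^\ast V$ and $VV^\ast$ are diagonal with entries $b_{n+1}^2$ and $b_n^2$. Hence the other two follow from $[J,K]=2(V^\ast V-VV^\ast)$ and $J^2-K^2=2(V^\ast V+VV^\ast)$.
\end{proof}

For $\gamma\in\mathbb{R}$, the system \eqref{E:Chain} is the equation
\begin{align} \label{E:Abs}
  v' = -M^2v+\gamma Kv.
\end{align}
A bounded perturbation of the generator of a strongly continuous semigroup is again such a generator \cite[Theorem III.1.3]{EngNag}. Thus $-M^2+\gamma K$, with domain $h^{k+2}$, generates a strongly continuous semigroup on each $h^k$. In particular, if $v(0)\in h^\infty$, then the unique solution of \eqref{E:Abs} in $\ell^2$ belongs to $C^1([0,\infty);h^k)$ for all $k$. We call such a solution \emph{smooth}.

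\section{Analysis of the linearized equation} \label{S:Kol}

\subsection{Reduction to a weighted shift} \label{SS:Red}
For fixed $t$, both sides of \eqref{E:Main_Q} and \eqref{E:Main_P} are continuous in $\omega_0$. We may therefore assume that $\omega_0\in\mathcal{X}$ is a finite sum of spherical harmonics. Fix $m\neq0$, rescale time by setting $\omega(t)=e^{(t/\nu)\mathcal{L}^{\nu,a}}\omega_0$, and let
\begin{align*}
  c_n(t) = (\omega(t),Y_n^m)_{L^2(S^2)}, \quad \beta_n = 1-\frac{6}{n(n+1)}, \quad \gamma = \frac{am}{\nu}.
\end{align*}
The sequence $\beta_n$ increases to $1$, with $\beta_2=0$, $\beta_3=1/2$, and $\beta_4=7/10$. By \eqref{E:Lin} and \eqref{E:Rec},
\begin{align} \label{E:cn}
  c_n' = -\{n(n+1)-2\}c_n-i\gamma(a_n\beta_{n-1}c_{n-1}+a_{n+1}\beta_{n+1}c_{n+1}), \quad n\geq|m|.
\end{align}
If $|m|=1$, then $c_1'=0$ because $\beta_2=0$, and so $c_1\equiv0$.

Let $N=\max\{3,|m|\}$, so that $\mathbb{Q}\mathcal{P}_m\omega=\sum_{n\geq N}c_nY_n^m$. Since $a_N\beta_{N-1}=0$, the equations \eqref{E:cn} with $n\geq N$ form a closed system. Define
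\begin{align} \label{E:Def_v}
  v_n(t) = i^ne^{-9t/4}\sqrt{\beta_n}\,c_n(t), \quad b_n = a_n\sqrt{\beta_{n-1}\beta_n}, \quad n\geq N.
\end{align}
These weights satisfy \eqref{E:b_Basic}. As $n(n+1)-2+9/4=\mu_n^2$, the system becomes \eqref{E:Chain}, and $v$ is a smooth solution of \eqref{E:Abs}. Moreover, $1/2\leq\beta_n\leq1$ for $n\geq N$ gives
\begin{align} \label{E:Equiv}
  e^{9t/4}\|v(t)\| \leq \|\mathbb{Q}\mathcal{P}_m\omega(t)\|_{L^2(S^2)} \leq \sqrt{2}\,e^{9t/4}\|v(t)\|.
\end{align}

When $|m|=1,2$, the remaining component is $(I-\mathbb{Q})\mathcal{P}_m\omega=c_2Y_2^m$, and \eqref{E:cn} reads $c_2'=-4c_2-i\gamma a_3\beta_3c_3$. Since $|a_3\beta_3c_3|\leq e^{9t/4}|v_3|$, integration yields
\begin{align} \label{E:c2}
  e^{4t}|c_2(t)| \leq |c_2(0)|+|\gamma|\int_0^te^{25\tau/4}|v_3(\tau)|\,d\tau.
\end{align}

\subsection{Verification of Assumption \ref{As:W}} \label{SS:Ver}
The next lemma is the hypothesis on the weights under which Section \ref{S:Abst} operates.

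\begin{lemma} \label{L:Weights}
  For the weights in \eqref{E:Def_v}, the numbers \eqref{E:Diag} satisfy
  \begin{align} \label{E:Weights}
    \frac{m^2}{4\mu_n^2} \leq r_n \leq 75\mu_nd_n, \quad n\geq N.
  \end{align}
  That is, Assumption \ref{As:W} holds with $\eta=|m|$ and $\varepsilon=1/300$.
\end{lemma}

\begin{proof}
  By \eqref{E:Rec},
  \begin{align*}
    4a_n^2 = 1-\frac{m^2-1/4}{\mu_n(\mu_n-1)}, \quad 4a_{n+1}^2 = 1-\frac{m^2-1/4}{\mu_n(\mu_n+1)}.
  \end{align*}
  Taking the sum and the difference, we find that
  \begin{align*}
    1-2(a_n^2+a_{n+1}^2) = 2\mu_n(a_{n+1}^2-a_n^2) = \sigma_n, \quad\text{where}\quad \sigma_n = \frac{m^2-1/4}{\mu_n^2-1}.
  \end{align*}
  Since $b_n\leq a_n$, we have $r_n\geq\sigma_n\geq m^2/(4\mu_n^2)$, which is the first inequality.

  Next, $\beta_{n-1}\leq\beta_{n+1}$ and $\beta_n\beta_{n+1}\geq\beta_3\beta_4>1/3$ imply
  \begin{align*}
    \mu_nd_n \geq 2\mu_n\beta_n\beta_{n+1}(a_{n+1}^2-a_n^2) \geq \frac{\sigma_n}{3}.
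  \end{align*}
  On the other hand, by $a_n^2,a_{n+1}^2\leq1/4$ and $0\leq\beta_{n-1}\leq\beta_n\leq\beta_{n+1}\leq1$,
  \begin{align*}
    r_n-\sigma_n &= 2a_n^2(1-\beta_{n-1}\beta_n)+2a_{n+1}^2(1-\beta_n\beta_{n+1}) \\
    &\leq 1-\beta_{n-1}\beta_n \leq (1-\beta_{n-1})+(1-\beta_n) = \frac{12}{n^2-1} \leq 24\sigma_n.
  \end{align*}
  The last step uses $m^2-1/4\geq3/4$ and $\mu_n^2-1\leq\frac32(n^2-1)$ for $n\geq3$. We conclude that $r_n\leq25\sigma_n\leq75\mu_nd_n$.
\end{proof}

\subsection{Decay of the semigroup} \label{SS:Semi}
By Lemma \ref{L:Weights}, Theorem \ref{T:Abs} applies to $v$ with $\eta=|m|$ and $\varepsilon=1/300$. In this subsection $C$ denotes absolute constants, and
\begin{align*}
  \rho = |\gamma m|^{1/2} = |a/\nu|^{1/2}|m|.
\end{align*}

\begin{proof}[Proof of \eqref{E:Main_Q}]
  Since $\mu_N\geq7/2$, the energy estimate \eqref{E:Ab_En} gives
  \begin{align} \label{E:v_Heat}
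    \|v(t)\| \leq e^{-49t/4}\|v(0)\|.
  \end{align}
  Define $\delta\in(0,1/2)$ by $e^{-2\delta}=(2+\varepsilon^4)/(2+\varepsilon^3)$. If $\rho\geq1$, then \eqref{E:Ab_Hypo} at $t=1/\rho$ and $\gamma^2\leq\rho^4$ show that $\|v(1/\rho)\|\leq e^{-\delta}\|v(0)\|$. The equation is autonomous and $\|v(t)\|$ is nonincreasing, so iteration gives
  \begin{align} \label{E:v_Enh}
    \|v(t)\| \leq 2e^{-\delta\rho t}\|v(0)\|, \quad t\geq0.
  \end{align}
  If $\rho<1$, then \eqref{E:v_Enh} follows from \eqref{E:v_Heat}. We raise \eqref{E:v_Heat} and \eqref{E:v_Enh} to the powers $25/49$ and $24/49$ and multiply them. With $\kappa=24\delta/49$, this yields
  \begin{align} \label{E:v_Dec}
    \|v(t)\| \leq 2e^{-25t/4-\kappa\rho t}\|v(0)\|, \quad t\geq0.
  \end{align}
  Now \eqref{E:Main_Q} follows from \eqref{E:Equiv} and \eqref{E:v_Dec} on replacing $t$ by $\nu t$.
\end{proof}

\begin{proof}[Proof of \eqref{E:Main_P}]
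  Let $|m|=1,2$ and $|a/\nu|\geq1$, so that $N=3$ and $\rho\geq1$. By \eqref{E:Weights}, all $d_n$ are positive and $d_3$ is bounded below by a positive absolute constant. Hence \eqref{E:Ab_Loc} implies
  \begin{align*}
    \int_t^\infty|v_3(\tau)|^2\,d\tau \leq \frac{C}{|\gamma|}\|v(t)\|^2, \quad t\geq0.
  \end{align*}
  Let $t_k=k/\rho$ for $k=0,1,2,\dots$. By the Cauchy--Schwarz inequality, $t_{k+1}\leq t_k+1$, and \eqref{E:v_Dec},
  \begin{align*}
    |\gamma|\int_{t_k}^{t_{k+1}}e^{25\tau/4}|v_3(\tau)|\,d\tau \leq C\left(\frac{|\gamma|}{\rho}\right)^{1/2}e^{25t_k/4}\|v(t_k)\| \leq C\left|\frac{a}{\nu}\right|^{1/4}e^{-\kappa k}\|v(0)\|.
  \end{align*}
  Summing over $k$ and using \eqref{E:c2}, we get $e^{4t}|c_2(t)|\leq|c_2(0)|+C|a/\nu|^{1/4}\|v(0)\|$. By \eqref{E:Equiv} at time zero, this gives \eqref{E:Main_P} on replacing $t$ by $\nu t$.
\end{proof}

\section{Abstract results for weighted shifts} \label{S:Abst}
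In this section $(b_n)_{n\geq N}$ is any sequence satisfying \eqref{E:b_Basic} and the following condition.

\begin{assumption} \label{As:W}
  There are $\eta>0$ and $\varepsilon\in(0,1/4]$ such that, for all $n\geq N$,
  \begin{align*}
    r_n \geq \frac{\eta^2}{4\mu_n^2}, \quad \mu_nd_n \geq 4\varepsilon r_n.
  \end{align*}
\end{assumption}

For a smooth solution $v$ of \eqref{E:Abs} we set
\begin{gather*}
  E_0 = \|v\|^2, \quad E_1 = \|Mv\|^2, \quad E_2 = \mathrm{Re}(Mv,Jv), \\
  E_3 = ((I+K^2)v,v) = \|Jv\|^2+(Rv,v), \quad F = \|Jv\|^2+(MDv,v),
\end{gather*}
where the two expressions for $E_3$ agree by \eqref{E:Comm}. Assumption \ref{As:W} and the inequality $E_0\leq\|Mv\|\|M^{-1}v\|$ give
\begin{align} \label{E:Static}
  |E_2| \leq \sqrt{E_1E_3}, \quad \frac{\eta}{2}E_0 \leq \sqrt{E_1E_3}, \quad F \geq 4\varepsilon E_3.
\end{align}

\begin{lemma} \label{L:Der}
  Under Assumption \ref{As:W}, every smooth solution of \eqref{E:Abs} satisfies
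  \begin{align}
    E_0' &= -2E_1, \label{E:dE0} \\
    E_1' &= -2\|M^2v\|^2+2\gamma E_2, \label{E:dE1} \\
    E_2' &= -2\,\mathrm{Re}(M^2v,JMv)-E_2+\gamma F, \label{E:dE2} \\
    E_3' &\leq -2\|JMv\|^2+2E_0, \label{E:dE3} \\
    (Jv,v)' &= -2(JMv,Mv)-(Jv,v)+\gamma(Dv,v). \label{E:dJ}
  \end{align}
\end{lemma}

\begin{proof}
  Let $X$ be a polynomial in $M$, $V$, and $V^\ast$. From \eqref{E:Abs}, $K^\ast=-K$, and the identity $M^2X+XM^2=2MXM+[M,[M,X]]$ we obtain
  \begin{align*}
    (Xv,v)' = -2(XMv,Mv)-([M,[M,X]]v,v)+\gamma([X,K]v,v).
  \end{align*}
  We use this formula five times and evaluate the commutators by \eqref{E:Comm}. Put $G=\frac12(MJ+JM)$, so that $E_2=(Gv,v)$. Then
  \begin{align*}
    \begin{array}{c|ccccc}
      X & I & M^2 & G & I+K^2 & J \\ \hline
      {[M,[M,X]]} & 0 & 0 & G & 2J^2+2K^2 & J \\
      {[X,K]} & 0 & 2G & J^2+MD & 0 & D
    \end{array}
  \end{align*}
  The choices $X=I$, $M^2$, $G$, and $J$ give \eqref{E:dE0}--\eqref{E:dE2} and \eqref{E:dJ}. The choice $X=I+K^2=J^2+R$ gives
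  \begin{align*}
    E_3' = -2\|JMv\|^2-2(RMv,Mv)-2\|Jv\|^2+2\|Kv\|^2,
  \end{align*}
  and \eqref{E:dE3} follows from $R\geq0$ and $\|K\|\leq1$.
\end{proof}

\begin{theorem} \label{T:Abs}
  Under Assumption \ref{As:W}, for all $\gamma\in\mathbb{R}$ and all smooth solutions of \eqref{E:Abs},
  \begin{alignat}{2}
    \|v(t)\| &\leq e^{-\mu_N^2t}\|v(0)\|, &\quad &t\geq0, \label{E:Ab_En} \\
    \|v(t)\|^2 &\leq \frac{2+\varepsilon^4\gamma^2t^4}{2+\varepsilon^3\eta|\gamma|t^2}\|v(0)\|^2, &\quad &0\leq t\leq1, \label{E:Ab_Hypo} \\
    |\gamma|\int_t^\infty(Dv(\tau),v(\tau))\,d\tau &\leq \frac52\|v(t)\|^2, &\quad &t\geq0. \label{E:Ab_Loc}
  \end{alignat}
\end{theorem}

\begin{proof}
  The estimate \eqref{E:Ab_En} follows from \eqref{E:dE0} and $E_1\geq\mu_N^2E_0$.

  To prove \eqref{E:Ab_Hypo}, we write $s=\varepsilon\gamma t$ and consider
  \begin{align*}
    \Phi(t) = E_0+\varepsilon^2t(E_1-sE_2+s^2E_3).
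  \end{align*}
  Since $E_1+s^2E_3\geq2|s|\sqrt{E_1E_3}$, the first two inequalities in \eqref{E:Static} show that
  \begin{align} \label{E:Phi_Low}
    \Phi(t) \geq E_0+\varepsilon^2t|s|\sqrt{E_1E_3} \geq \left(1+\frac12\varepsilon^3\eta|\gamma|t^2\right)E_0(t).
  \end{align}
  The derivative of $\Phi$ is
  \begin{align*}
    \Phi' = E_0'+\varepsilon^2(E_1-2sE_2+3s^2E_3)+\varepsilon^2t(E_1'-sE_2'+s^2E_3').
  \end{align*}
  We insert \eqref{E:dE0}--\eqref{E:dE3} and note that $\varepsilon^2t\gamma=\varepsilon s$. The term containing $F$ is $-\varepsilon s^2F$, which is at most $-4\varepsilon^2s^2E_3$ by \eqref{E:Static}. Therefore
  \begin{align*}
    \Phi' &\leq -(2-\varepsilon^2)E_1+\{2\varepsilon-(2-t)\varepsilon^2\}sE_2-\varepsilon^2s^2E_3 \\
    &\qquad -2\varepsilon^2t\Bigl\{\|M^2v\|^2-s\,\mathrm{Re}(M^2v,JMv)+s^2\|JMv\|^2\Bigr\} \\
    &\qquad +2\varepsilon^2ts^2E_0.
  \end{align*}
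  Let $0\leq t\leq1$. Then the coefficient of $sE_2$ lies in $[0,2\varepsilon]$, and $2\varepsilon|sE_2|\leq E_1+\varepsilon^2s^2E_3$ by \eqref{E:Static}. So the first line on the right-hand side is nonpositive. The second line is nonpositive by the Cauchy--Schwarz inequality. As $E_0$ is nonincreasing, we are left with $\Phi'(t)\leq2\varepsilon^4\gamma^2t^3E_0(0)$. Since $\Phi(0)=E_0(0)$, it follows that
  \begin{align*}
    \Phi(t) \leq \left(1+\frac12\varepsilon^4\gamma^2t^4\right)E_0(0).
  \end{align*}
  Together with \eqref{E:Phi_Low}, this is \eqref{E:Ab_Hypo}.

  Finally, $\|J\|\leq1$ and $E_0\leq E_1$, so \eqref{E:dJ} and \eqref{E:dE0} give
  \begin{align*}
    \bigl|\gamma(Dv,v)-(Jv,v)'\bigr| \leq 3E_1 = -\frac32E_0'.
  \end{align*}
  We integrate over $(t,T)$ and let $T\to\infty$. Since $D\geq0$, $|(Jv,v)|\leq E_0$, and $E_0(T)\to0$, we obtain \eqref{E:Ab_Loc}.
\end{proof}

\end{document}
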